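\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\osc}[1]{[\![#1]\!]}
\newcommand{\floor}[1]{{\lfloor #1\rfloor}}

\begin{document}

\title[Sharp Regularity for Approximating Reflected SDE's]
{Sharp Regularity Conditions for the Wong--Zakai Approximation of Reflected Stochastic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the reflected Stratonovich equation $dX_t=\sigma(X_t)\circ dW_t+b(X_t)dt+dL_t$ in a bounded domain which is admissible in the sense of Lions and Sznitman. Evans and Stroock proved that its Wong--Zakai approximations converge in law when $\sigma\in C^2$. We show that, in piecewise smooth domains, they converge in every $L^p$ as soon as $\sigma\in C^{3/2}$. The noise may be degenerate, and the It\^o correction is then only $\frac12$-H\"older continuous. The exponent $\frac32$ is optimal: below it, even convergence in law can fail in a ball of $\R^3$.

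For the class of all admissible domains we find a different threshold. A modulus of continuity for the derivative of $\sigma$ guarantees convergence in every such domain if and only if it satisfies Osgood's condition.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

A reflecting wall can give a large drift to the Stratonovich integral of a small function. For example, the process
$$dy_t=\sqrt m\,dW_t-dt+dL_t\quad\text{on }[0,\infty)$$
lives at distance of order $m$ from the origin. The function $g(y)=m^\alpha(1-e^{-y/m})$ stays bounded in $C^\alpha$ as $m\searrow0$, but in equilibrium $\int g(y_t)\circ dW_t$ grows at the mean rate $\frac13m^{\alpha-1/2}$. The separation of two solutions to a stochastic differential equation (SDE) is governed by integrals of this kind, with $g$ a derivative of the noise coefficient $\sigma$. This suggests that $C^{3/2}$ is a critical class for reflected Stratonovich equations. Our aim is to find how much smoothness is needed for the Wong--Zakai theorem~\cite{WZ} to hold with reflection.

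Doss and Priouret~\cite{DP} proved that theorem in smooth domains. Evans and Stroock~\cite[Theorem 5.4]{ES} obtained convergence in law in all bounded admissible domains, for $\sigma\in C^2$ and Lipschitz $b$. Aida and Sasaki~\cite{AS}, and Zhang~\cite{Z} for an adapted version of the scheme, strengthened the conclusion to $L^p$ convergence. Aida~\cite{A} relaxed the conditions on the domain, still for $\sigma\in C^2$. S\l omi\'nski~\cite{Sl} allowed semimartingale drivers, and asked only that $\sigma\in C^1$ and that $\sigma'\sigma$ be locally Lipschitz. In all of these works the It\^o correction is at least locally Lipschitz, so that Gronwall's inequality applies.

Let $\omega$ be a modulus of continuity for the derivative of $\sigma$. Theorems \ref{main} and \ref{sharp} give the following picture, without any ellipticity assumption.
\begin{itemize}
\item In piecewise smooth domains, and for $\omega(u)=u^\alpha$, convergence is guaranteed if and only if $\alpha\ge\frac12$.
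\item In arbitrary admissible domains, convergence is guaranteed if and only if $\int_0^1du/\omega(u)=\infty$.
\end{itemize}
The sufficiency of Osgood's condition is a routine extension of known arguments. The other three implications are the substance of the paper.

Several tools have a history. The use of entropy and time reversal to integrate irregular functions along a diffusion goes back to F\"ollmer~\cite{F} and to Lyons and Zheng~\cite{LZ}. We measure separation with a logarithm, as Crippa and De Lellis do in~\cite{CD}. Lemma \ref{geom} is in the spirit of the test functions of Dupuis and Ishii~\cite{DI}. The way we use it is related to the work of Kirchheim, Kopeck\'a and M\"uller~\cite{KKM} on how far products of projections can move a vector without shortening it.

\subsection{Background and Notation}

Let $\O\subset\R^d$ be a bounded domain. For $x\in\partial\O$, let $\nu(x)$ be the set of unit vectors $\nu$ such that the open ball $B(x-h\nu,h)$ misses $\O$ for some $h>0$. We call $\O$ \emph{admissible} if these sets are nonempty and there are $C_0\ge0$, $\alpha_0>0$ and $\phi\in C^2(\R^d)$ with
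\begin{equation}\label{adm}
(x-y)\cdot\nu\le C_0|x-y|^2,\quad \nabla\phi(x)\cdot\nu\ge\alpha_0
\qquad(x\in\partial\O,\ \nu\in\nu(x),\ y\in\bar\O).
\end{equation}
For bounded domains this is the notion used in~\cite{ES}, following~\cite{LS}. All domains below are bounded and admissible. Bounded convex domains are examples.

\begin{defn}\label{pw}
We say that $\O$ is \emph{piecewise smooth} if every $x_*\in\partial\O$ has a neighborhood in which $\bar\O=\bigcap_i\{\psi_i\ge0\}$, for finitely many $C^3$ functions $\psi_i$ which vanish at $x_*$ and have the following properties.
\begin{enumerate}
\item Some vector $a$ satisfies $a\cdot\nabla\psi_i(x_*)>0$ for all $i$.
\item For each set $I$ of indices, the dimension of $\operatorname{span}\{\nabla\psi_i(x):i\in I\}$ does not depend on $x$.
\end{enumerate}
\end{defn}

This covers $C^3$ domains, their transversal intersections, and all convex polytopes. The class is closed under products, which is useful for couplings.

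A \emph{modulus} is a continuous, concave, nondecreasing $\omega:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. We write $\sigma\in C^{1,\omega}$ if $\sigma:\bar\O\to\operatorname{Hom}(\R^r;\R^d)$ has a compactly supported $C^1$ extension with $|\nabla\sigma(x)-\nabla\sigma(y)|\le C\omega(|x-y|)$. The case $\omega(u)=\sqrt u$ is denoted by $C^{3/2}$. The drift $b$ is always Lipschitz.

Let $V_1,\dots,V_r$ be the columns of $\sigma$, let $D_V$ be differentiation along $V$, and put $c=\frac12\sum_iD_{V_i}V_i$. The reflected Stratonovich equation is
\begin{equation}\label{SDE}
dX_t=\sigma(X_t)\,dW_t+(b+c)(X_t)\,dt+dL_t,\qquad X_0=x_0\in\bar\O.
\end{equation}
Here $(X,L)$ is continuous and adapted, $X$ stays in $\bar\O$, and $L$ starts from $0$ and has finite variation $|L|_t$ on each $[0,t]$. Moreover, $X_t\in\partial\O$ and $dL_t/d|L|_t\in\nu(X_t)$ for $d|L|$-almost every $t$. If $W^N$ interpolates $W$ linearly between the points of $2^{-N}\mathbb N$, the approximations are defined, with the same constraints on the paths, by
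\begin{equation}\label{ODE}
dX^N_t=\sigma(X^N_t)\,dW^N_t+b(X^N_t)\,dt+dL^N_t,\qquad X^N_0=x_0.
\end{equation}

We use three known facts. The last two require only that $\sigma$ and $b$ be Lipschitz.
\begin{enumerate}[(F1)]
\item The Skorohod problem in $\O$ has a unique solution for every continuous input. The solution depends continuously on the input for locally uniform convergence~\cite{LS,Sa}.
\item Equation \eqref{ODE} has a unique solution, and $d|X^N|_t\le C(d|W^N|_t+dt)$ \cite[Section 2]{ES}.
\item For $T,p<\infty$, the variation $|L^N|_T$ and the $\frac14$-H\"older norms of $X^N$ and $L^N$ on $[0,T]$ are bounded in $L^p$, uniformly in $N$ \cite[Theorems 3.4 and 3.5]{ES}.
\end{enumerate}

\section{Averaging along a Degenerate Diffusion}\label{sec:avg}

In this section $S\le1$ is a stopping time, and $Z$ is a continuous semimartingale in $\R^n$ such that
$$dZ_t=\sum_{i=1}^rU_i(Z_t)\,dW^i_t+dA_t\quad\text{on }[0,S].$$
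We assume that $\sup_{t\le S}|Z_t|$, the variation $|A|_S$, and the uniform norms and Lipschitz constants of the $U_i$ have a common deterministic bound. Constants depend only on this bound, $n$ and $r$. We will show that time integrals of $D_{U_i}g(Z_t)$ are controlled, up to a logarithm, by the $\frac12$-H\"older norm of $g$.

\subsection{An Entropy Estimate}

Let $p_m(x)=c_nm(m^2+|x|^2)^{-(n+1)/2}$ be the Poisson kernel. It satisfies $p_m*p_{m'}=p_{m+m'}$ and
\begin{equation}\label{poisson}
(m+|x|)|\nabla p_m(x)|+m^2|\nabla^2p_m(x)|\le Cp_m(x),\qquad \int|x|^{\frac12}p_m(x)\,dx\le Cm^{\frac12}.
\end{equation}

\begin{lem}\label{entropy}
Let $\Lambda$ be an adapted c\`adl\`ag process with values in $[-2,2]$ whose variation $|\Lambda|_S$ is integrable. For $0<m\le\frac12$ and bounded measurable $f$,
$$\left|\E\int_0^S\Lambda_tD_{U_i}(p_m*f)(Z_t)\,dt\right|
\le C\|f\|_\infty(\E S+m)^{\frac12}\left(\frac1m+\E|\Lambda|_S\log\frac1m\right)^{\frac12}.$$
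\end{lem}

\begin{proof}
Writing $\Lambda=(\Lambda+3)-3$, we may assume instead that $1\le\Lambda\le5$. Stop $Z$ at $S$, put $\Gamma_t=\Lambda_t\mathbf 1_{[0,S)}(t)$ with $\Gamma_{0-}=0$, and define
\begin{align*}
\varrho_t(x)&=mp_m(x)+\E\bigl[\Gamma_tp_m(x-Z_t)\bigr],\\
j_{i,t}(x)&=\E\bigl[\Gamma_tU_i(Z_t)\cdot\nabla p_m(x-Z_t)\bigr].
\end{align*}
By \eqref{poisson}, $|\nabla\varrho_t|+|j_{i,t}|\le C\varrho_t/m$. Also $C^{-1}m^2(1+|x|)^{-n-1}\le\varrho_t(x)\le Cm^{-n}$, and therefore
\begin{equation}\label{logbound}
\int|\log\varrho_t(x)|\,p_m(x-Z_t)\,dx\le C\log\frac1m.
\end{equation}
These bounds justify the uses of Fubini's theorem and the integrations by parts below.

By It\^o's formula, $t\mapsto\varrho_t(x)$ is right continuous and of bounded variation, with
\begin{align*}
d\varrho_t(x)={}&\E\bigl[p_m(x-Z_t)\,d\Gamma_t\bigr]-\E\bigl[\Gamma_t\nabla p_m(x-Z_t)\cdot dA_t\bigr]\\
&+\frac12\sum_i\operatorname{div}\E\bigl[\Gamma_tU_i(Z_t)\bigl(U_i(Z_t)\cdot\nabla p_m(x-Z_t)\bigr)\bigr]dt.
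\end{align*}
Apply the chain rule to $h(\varrho)=\varrho\log\varrho-\varrho$. At a jump, convexity gives $h(\varrho_t)-h(\varrho_{t-})\le(\varrho_t-\varrho_{t-})\log\varrho_t$. Since $\varrho_{0-}=\varrho_1$, it follows that
$$0\le\int_{\R^n}\int_{[0,1]}\log\varrho_t(x)\,d\varrho_t(x)\,dx.$$

By \eqref{logbound}, the first term of $d\varrho_t$ contributes at most $C(1+\E|\Lambda|_S)\log\frac1m$. After an integration by parts in $x$, the second contributes at most $C/m$. For the third, we use the bound $|U_i(x)-U_i(z)||\nabla p_m(x-z)|\le Cp_m(x-z)$, which gives
\begin{align*}
\E\bigl[\Gamma_tU_i(Z_t)\bigl(U_i(Z_t)\cdot\nabla p_m(x-Z_t)\bigr)\bigr]&=U_i(x)j_{i,t}(x)+O\bigl(\varrho_t(x)\bigr),\\
U_i(x)\cdot\nabla\varrho_t(x)&=j_{i,t}(x)+O\bigl(\varrho_t(x)+p_m(x)\bigr).
\end{align*}
Integrating by parts, we find that it contributes $-\frac12\sum_i\iint j_{i,t}^2/\varrho_t+O(1/m)$. Hence
$$\int_0^1\!\!\int\frac{j_{i,t}^2}{\varrho_t}\,dx\,dt\le C\left(\frac1m+\E|\Lambda|_S\log\frac1m\right).$$
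The expectation to be estimated equals $-\iint fj_{i,t}\,dx\,dt$, and $\iint\varrho_t\,dx\,dt\le5\E S+m$. Schwarz's inequality completes the proof.
\end{proof}

\subsection{Summing over Scales}

The weights which we will need do not have bounded variation. For an adapted c\`adl\`ag process $\Lambda$ with values in a Euclidean space, let $\osc\Lambda$ be the infimum of the numbers $B$ with the following property: for each $\theta\in(0,1]$ there is an adapted c\`adl\`ag $\Lambda^\theta$ such that
$$|\Lambda_t-\Lambda^\theta_t|\le\theta\ \text{ on }[0,S]\qquad\text{and}\qquad\E|\Lambda^\theta|_S\le B/\theta.$$
If $F$ is Lipschitz, then composing the approximants with $F$ shows that
\begin{equation}\label{comp}
\osc{F(\Lambda,\Lambda')}\le C\bigl(\osc\Lambda+\osc{\Lambda'}\bigr),
\end{equation}
where $C$ depends only on the Lipschitz constant. We write $\|g\|_{1/2}$ for the sum of the uniform norm and the $\frac12$-H\"older seminorm of $g$.

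\begin{thm}\label{avg}
Let $0<\delta\le\frac12$, and suppose that $\|g\|_{1/2}\le1$, $\|\nabla g\|_{1/2}\le\delta^{-2}$, and $\Lambda$ takes values in $[-1,1]$. Then
$$\left|\E\int_0^S\Lambda_tD_{U_i}g(Z_t)\,dt\right|\le C\left(1+(\E S)^{\frac12}\log\frac1\delta+\osc\Lambda^{\frac12}\right).$$
\end{thm}

\begin{proof}
Choose a power of two $m_0\in(\delta^4/2,\delta^4]$, and put $f_m=p_m*g-p_{3m}*g$. With $m$ running over the powers of two in $[m_0,\frac12]$, we have
$$g=(g-p_{2m_0}*g)+\sum_mp_m*f_m+p_2*g.$$
By \eqref{poisson}, the first and last terms have gradients bounded by $C$. Moreover $\|f_m\|_\infty\le Cm^{1/2}$ and $\|\nabla p_m*f_m\|_\infty\le Cm^{-1/2}$.

In the term with index $m$, replace $\Lambda$ by $\Lambda^\theta$ with $\theta=m^{3/4}$. This costs $Cm^{1/4}$. By Lemma \ref{entropy}, what remains is at most
\begin{multline*}
Cm^{\frac12}(\E S+m)^{\frac12}\Bigl(\frac1m+\osc\Lambda m^{-\frac34}\log\frac1m\Bigr)^{\frac12}\\
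\le C\Bigl((\E S)^{\frac12}+m^{\frac12}+m^{\frac18}\bigl(\log\tfrac1m\bigr)^{\frac12}\osc\Lambda^{\frac12}\Bigr).
\end{multline*}
Now sum over the $O(\log\frac1\delta)$ values of $m$.
\end{proof}

\section{Pathwise Uniqueness}

Let $(X,L)$ and $(Y,L')$ solve \eqref{SDE} with the same starting point and the same Brownian motion, relative to a filtration satisfying the usual conditions. Put $\Delta=X-Y$. If $\Delta=0$, then also $L=L'$.

\subsection{General Admissible Domains}

The first lemma combines the exponential weight of~\cite{LS} with Osgood's criterion. For related results, see~\cite{HMY}.

\begin{lem}\label{osgood}
If $\sigma\in C^{1,\omega}$ and $\int_0^1du/\omega(u)=\infty$, then $X=Y$.
\end{lem}

\begin{proof}
Apply It\^o's formula to $|\Delta|^2\exp\bigl(-\frac{2C_0}{\alpha_0}(\phi(X)+\phi(Y))\bigr)$. The reflection terms are nonpositive by \eqref{adm}. Since $u\le C\omega(u)$ on bounded intervals, the drift is at most $C|\Delta|\omega(|\Delta|)$. The function $h(u)=\sqrt u\,\omega(\sqrt u)$ is concave, and so
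$$\E|\Delta_t|^2\le C\int_0^th\bigl(\E|\Delta_s|^2\bigr)\,ds.$$
Because $\int_0^1du/h(u)=\infty$, this forces $\Delta=0$.
\end{proof}

\subsection{A Geometric Lemma}

To apply Theorem \ref{avg}, we must control the oscillation of the direction of $\Delta$, which reflection can turn very quickly. In a piecewise smooth domain, reflection cannot turn $\Delta$ much without also shortening it. The next lemma expresses this fact.

\begin{lem}\label{geom}
Let $\O$ be piecewise smooth. Each point of $\bar\O$ is the center of a closed ball $\mathcal B$ for which there are constants $C$ and $C_1$ with the following property. For every $\theta\in(0,1]$ there is a $C^2$ map $R:\mathcal B\times\{|v|\le1\}\to\R^d$ such that
\begin{equation}\label{Rbounds}
|R(x,v)-v|\le\theta/4,\qquad|\nabla R|\le C,\qquad|\nabla^2R|\le C/\theta.
\end{equation}
In addition, if $x,y\in\bar\O\cap\mathcal B$, $\rho>|x-y|$ and $e=(x-y)/\rho$, then
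\begin{equation}\label{Rnormal}
|e\cdot\nu|+\theta|\partial_vR(x,e)\nu|\le
\begin{cases}C(C_1\rho-e\cdot\nu)&\text{for }\nu\in\nu(x),\\
C(C_1\rho+e\cdot\nu)&\text{for }\nu\in\nu(y).\end{cases}
\end{equation}
\end{lem}

\begin{proof}
At an interior point take $R=v$. At a boundary point take $\mathcal B$ small, set $n_i=\nabla\psi_i$, and let $\Pi_I(x)$ be the orthogonal projection onto $E_I(x)=\operatorname{span}\{n_i(x):i\in I\}$. By Part 2 of Definition \ref{pw}, $\Pi_I$ is $C^2$ and
\begin{equation}\label{angle}
|\Pi_{I\cup\{j\}}v|\le C\bigl(|\Pi_Iv|+|v\cdot n_j|\bigr)\quad\text{on }\mathcal B.
\end{equation}
Call $I$ a \emph{$k$-flat} if $\dim E_I=k$ and $n_j\notin E_I$ for all $j\notin I$. This does not depend on $x$.

We construct numbers $r_k>0$ and maps $F_k(x,v)$, $0\le k\le d$. Each $F_k$ is a smooth function of the vectors $\Pi_I(x)v$, bounded together with its derivatives, and
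\begin{equation}\label{ind}
(\partial_vF_k)n_i=n_i\quad\text{if }v\cdot n_i=0\text{ and }|\Pi_Iv|>r_k\text{ for all $(k+1)$-flats }I.
\end{equation}
For $k=0$ the hypothesis in \eqref{ind} never holds, so we take $F_0=0$ and $r_0=1$. Fix a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and define
$$F_{k+1}=F_k+\sum_{(k+1)\text{-flats }I}\chi_I\,(\Pi_Iv-F_k),\qquad\chi_I=\chi\bigl(|\Pi_Iv|^2/r_k^2\bigr).$$

Suppose that $v\cdot n_i=0$ and that $|\Pi_Jv|>r_{k+1}$ for all $(k+2)$-flats $J$. Call a $(k+1)$-flat $I$ \emph{near} if $|\Pi_Iv|\le2r_k$. If $r_{k+1}$ is large enough, \eqref{angle} shows that a near flat contains $i$ and every index of any other near flat. Thus there is at most one near flat. If there is none, then $F_{k+1}=F_k$ around $v$, and \eqref{ind} applies. If $I$ is near, then $\Pi_Iv\cdot n_i=v\cdot n_i=0$, so the derivative of $\chi_I$ along $n_i$ vanishes and
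$$(\partial_vF_{k+1})n_i=(1-\chi_I)(\partial_vF_k)n_i+\chi_In_i.$$
Either $\chi_I=1$ or \eqref{ind} applies to $F_k$. In both cases the right side is $n_i$, which completes the induction.

Set $R(x,v)=v-\theta'F_d(x,v/\theta')$, where $\theta'=\theta/(4+4\|F_d\|_\infty)$. Then \eqref{Rbounds} holds. There are no $(d+1)$-flats, so $(\partial_vR)n_i=0$ whenever $v\cdot n_i=0$. By the bound on $\nabla^2R$,
$$\theta|\partial_vR(x,v)n_i(x)|\le C|v\cdot n_i(x)|\quad\text{for all }|v|\le1.$$
If $\psi_i(x)=0$, then $\psi_i(y)\ge0$ gives $e\cdot n_i(x)\le C\rho$, and so $|e\cdot n_i(x)|\le2C\rho-e\cdot n_i(x)$. This proves the first line of \eqref{Rnormal} with $n_i(x)$ in place of $\nu$. If $\psi_i(y)=0$, the second line follows in the same way for $n_i(y)$, because $|n_i(x)-n_i(y)|\le C\rho$.

Finally, by Part 1 of Definition \ref{pw} and Farkas' lemma, each unit normal is a nonnegative combination of those $n_i$ for which $\psi_i$ vanishes at the point. Taking the inner product with $a$ shows that the coefficients are bounded. Summing gives \eqref{Rnormal}.
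\end{proof}

\subsection{Piecewise Smooth Domains}

\begin{thm}\label{unique}
If $\O$ is piecewise smooth and $\sigma\in C^{3/2}$, then $X=Y$.
\end{thm}

\begin{proof}
Suppose that $\tau=\inf\{t:\Delta_t\ne0\}$ is finite with positive probability. By compactness, there is a ball $\mathcal B$ as in Lemma \ref{geom} whose interior contains $X_\tau=Y_\tau$ with positive probability. Condition on this event and shift time by $\tau$. We may then assume that $X_0=Y_0$ is interior to $\mathcal B$ and that $\tau=0$ almost surely.

Let $\zeta>0$ be the first time at which $X$ or $Y$ reaches $\partial\mathcal B$, or $|L|_t+|L'|_t=1$, or $t=1$. For $0<\delta\le\frac12$, put
$$S=\zeta\wedge\inf\{t:|\Delta_t|\ge\sqrt\delta\},\qquad\rho=(\delta^2+|\Delta|^2)^{\frac12},\qquad e=\Delta/\rho.$$
We will prove, with $C$ independent of $\delta$, that
\begin{equation}\label{goal}
\E\log\frac{\rho_S}\delta\le C\Theta,\qquad\text{where }\Theta=1+(\E S)^{\frac12}\log\frac1\delta.
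\end{equation}
The left side is at least $\frac12\P(S<\zeta)\log\frac1\delta$. Since $\tau=0$, we have $\E S\to0$ and $\P(S<\zeta)\to1$ as $\delta\to0$. Hence \eqref{goal} gives a contradiction.

\smallskip
\emph{Step 1: linearization.}
Section \ref{sec:avg} applies to $Z=(X,Y)$, with $U_i(x,y)=(V_i(x),V_i(y))$. Let $\tilde V_i$ be a standard mollification of $V_i$ at scale $\delta^2$, and put
$$g_i(x,y)=\int_0^1\nabla\tilde V_i\bigl(y+u(x-y)\bigr)\,du.$$
Then $\|g_i\|_{1/2}\le C$, $\|\nabla g_i\|_{1/2}\le C\delta^{-2}$, and $|\nabla\tilde V_i-\nabla V_i|\le C\delta$. Applying $D_{U_i}$ to the identity $\tilde V_i(x)-\tilde V_i(y)=g_i(x,y)(x-y)$, we obtain
$$c(X)-c(Y)=H\Delta+O(\rho),\qquad H=\frac12\sum_iD_{U_i}g_i(Z).$$
Consequently, on $[0,S]$,
\begin{equation}\label{dDelta}
d\Delta=O(\rho)\,dW+\bigl(H\Delta+O(\rho)\bigr)dt+dL-dL'.
\end{equation}
Write $dL=\nu\,d|L|$ and $dL'=\nu'\,d|L'|$. The shortening caused by reflection is recorded by the process $K$ given by $K_0=0$ and
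$$dK=\Bigl(C_1-\frac{e\cdot\nu}\rho\Bigr)d|L|+\Bigl(C_1+\frac{e\cdot\nu'}\rho\Bigr)d|L'|.$$
It is nondecreasing by \eqref{Rnormal}, and $K_S\le C/\delta$.

\smallskip
\emph{Step 2: the length of $\Delta$.}
Put $\xi=(X,e)$. For $\theta\in(0,1]$, let $\tau_0=0$, and let $\tau_{k+1}$ be the first time after $\tau_k$ at which $|\xi_t-\xi_{\tau_k}|=\theta$. Let $N_\theta$ be the number of $k\ge1$ with $\tau_k\le S$, and let $\bar\xi=(\bar X,\bar e)$ equal $\xi_{\tau_k}$ on $[\tau_k,\tau_{k+1})$. With
$$B=\sup_{0<\theta\le1}\theta^2\,\E N_\theta,$$
we have
\begin{equation}\label{oscB}
\osc\xi\le B\qquad\text{and}\qquad\osc{\bar\xi}\le2B.
\end{equation}
Indeed, $\bar\xi$ is within $\theta$ of $\xi$ and has variation $\theta N_\theta$. To approximate $\bar\xi$ within $\theta'$, use $\bar\xi$ itself if $\theta'\le2\theta$, and otherwise use the step process with parameter $\theta'/2$.

By It\^o's formula and \eqref{dDelta},
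$$\E\log\frac{\rho_S}\delta+\E K_S\le C+\E\int_0^Se\cdot He\,dt.$$
Apply Theorem \ref{avg} to each entry of each $g_i$, using \eqref{comp} and \eqref{oscB}. The result is
\begin{equation}\label{length}
\E\log\frac{\rho_S}\delta+\E K_S\le C\bigl(\Theta+\sqrt B\bigr).
\end{equation}

\smallskip
\emph{Step 3: the direction of $\Delta$.}
Again by \eqref{dDelta},
$$de=O(1)\,dW+O(1)\,dt+(I-ee^\top)\Bigl(He\,dt+\frac{dL-dL'}\rho\Bigr).$$
Fix $\theta$, and put $R_t=R(X_t,e_t)$. It\^o's formula, \eqref{Rbounds} and \eqref{Rnormal} give
\begin{gather*}
dR_t=O(1)\,dW+\partial_vR\,(I-ee^\top)He\,dt+dA^\theta,\\
d|A^\theta|\le\frac C\theta\bigl(dt+d|L|+d|L'|+dK\bigr).
\end{gather*}
The function $|(X_t,R_t)-\xi_{\tau_k}|^2$ is at most $\theta^2/16$ at $\tau_k$, and is at least $9\theta^2/16$ at $\tau_{k+1}$ when $\tau_{k+1}\le S$. Thus its increments over the intervals $[\tau_k,\tau_{k+1}\wedge S]$, $0\le k\le N_\theta$, add up to at least $\theta^2N_\theta/2-\theta^2/16$. Compute the same sum by It\^o's formula. Since $|(X,R)-\bar\xi|\le2\theta$, we get
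\begin{equation}\label{count}
\theta^2\E N_\theta\le C(1+\E K_S)+4\E\int_0^S(R-\bar e)\cdot\partial_vR\,(I-ee^\top)He\,dt.
\end{equation}
For fixed $\delta$ the process $H$ is bounded, so this shows that $B<\infty$.

In the last integral, the coefficient of each entry of $H$ is a function of $(X,e,\bar e)$. This triple lies in the convex set $\{x\in\mathcal B,\ |v|\le1,\ |\bar v-v|\le\theta\}$. On that set the function and its gradient are bounded independently of $\theta$, because $\nabla^2R=O(1/\theta)$ occurs only multiplied by $R-\bar v=O(\theta)$. Extend it to a Lipschitz function on the whole space. Theorem \ref{avg}, \eqref{comp} and \eqref{oscB} then bound the last term of \eqref{count} by $C(\Theta+\sqrt B)$.

Take the supremum over $\theta$, and use \eqref{length} together with $\rho_S\ge\delta$. We find $B\le C(\Theta+\sqrt B)$, and hence $B\le C\Theta$. Since $\Theta\ge1$, inserting this into \eqref{length} proves \eqref{goal}.
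\end{proof}

\section{Convergence}

We pass from uniqueness to convergence by the method of Gy\"ongy and Krylov~\cite{GK}, which was also used in~\cite{Sl}. Write $h=2^{-N}$, and let $\floor s$ be the largest multiple of $h$ not exceeding $s$.

\begin{lem}\label{consistent}
If $\sigma\in C^{1,\omega}$ for some modulus $\omega$, then
$$X^N_t-L^N_t-x_0-\int_0^t\sigma(X^N_\floor s)\,dW_s-\int_0^t(b+c)(X^N_\floor s)\,ds\longrightarrow0$$
in probability, uniformly on compact time intervals.
\end{lem}

\begin{proof}
Let $w_k$ and $\ell_k$ be the increments of $W$ and $|L^N|$ over $[kh,(k+1)h]$, and put $a_k=|w_k|+h$. By (F2), $X^N$ oscillates by $O(a_k)$ on this interval. Hence
$$X^N_{(k+u)h}-X^N_{kh}=u\sigma(X^N_{kh})w_k+O(a_k^2+\ell_k),\qquad0\le u\le1.$$
By Taylor's formula, the integral of $\sigma(X^N)\,dW^N$ over the interval is
$$\sigma(X^N_{kh})w_k+\frac12\sum_{i,j}D_{V_j}V_i(X^N_{kh})w^i_kw^j_k+O\bigl(a_k^2\omega(a_k)+a_k^3+a_k\ell_k\bigr).$$
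On $[0,T]$ we have $\max_ka_k\to0$, while $\sum a_k^2$ and, by (F3), $\sum\ell_k$ are bounded in probability. So the sum of the errors tends to $0$. Replacing $w^i_kw^j_k$ by $h\delta_{ij}$ changes the partial sums by a martingale whose $L^2$ norm is $O(\sqrt h)$. Freezing $b$ and discarding an incomplete interval also produce errors which tend uniformly to $0$ in probability.
\end{proof}

\begin{thm}\label{main}
Let $\O$ be bounded and admissible, and let $b$ be Lipschitz. Assume that either
\begin{enumerate}[(a)]
\item $\sigma\in C^{1,\omega}$ with $\int_0^1du/\omega(u)=\infty$, or
\item $\O$ is piecewise smooth and $\sigma\in C^{3/2}$.
\end{enumerate}
Then, for every $x_0\in\bar\O$, equation \eqref{SDE} has a pathwise unique strong solution $(X,L)$, and for all $T>0$ and $p\in[1,\infty)$,
$$\lim_{N\to\infty}\E\Bigl[\sup_{t\le T}\bigl(|X^N_t-X_t|+|L^N_t-L_t|\bigr)^p\Bigr]=0.$$
\end{thm}

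\begin{proof}
Let $N_j,N'_j\to\infty$. By (F3), after passing to a subsequence, $(X^{N_j},L^{N_j},X^{N'_j},L^{N'_j},W)$ converges in law to some $(X,L,Y,L',W)$. Since $(X^N_t,L^N_t)$ depends only on $W$ up to time $t+2^{-N}$, the last component is a Brownian motion for the filtration generated by all five. The It\^o integrals in Lemma \ref{consistent} have adapted integrands and a Brownian integrator, so they converge jointly with these processes \cite[Theorem 2.2]{KP}. By that lemma and (F1), both $(X,L)$ and $(Y,L')$ solve \eqref{SDE}. They coincide, by Lemma \ref{osgood} or Theorem \ref{unique}.

It follows that $(X^N,L^N)$ is Cauchy in probability. Its limit is adapted to the augmented filtration of $W$, and solves \eqref{SDE} by the same argument. The bounds in (F3) turn convergence in probability into convergence in $L^p$.
\end{proof}

\section{Observations and Counterexamples}

By Theorem \ref{main}, a closed set of paths which almost surely contains every $X^N$ also almost surely contains $X$. Thus the geometric method of \cite[Section 6]{ES} is available for $C^{3/2}$ coefficients in polytopes, smooth domains and their products. The rest of the paper shows that both parts of the theorem are sharp.

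\begin{thm}\label{sharp}
Let $\omega$ be a modulus, and assume that either
\begin{enumerate}[(a)]
\item $\int_0^1du/\omega(u)<\infty$, $d\ge6$, and $\O$ is the convex domain
$$(-1,1)^{d-4}\times(0,1)\times\bigl\{q\in\R^3:(q_1^2+q_2^2)^{\frac12}<q_3<1\bigr\},\quad\text{or}$$
\item $\int_0^1du/(\sqrt u\,\omega(u))<\infty$, $d\ge3$, and $\O$ is any bounded admissible domain which is of class $C^\infty$ near one boundary point.
\end{enumerate}
Then there are $\sigma\in C^{1,\omega}$ with $r=1$, a Lipschitz $b$, $x_0\in\bar\O$ and $T>0$ for which the laws of $X^N_T$ do not converge.
\end{thm}

For $\omega(u)=u^\alpha$, case (a) covers all $\alpha<1$ and case (b) covers all $\alpha<\frac12$. The approximations are tight and all their limit points solve \eqref{SDE}, so uniqueness in law also fails in these examples.

\subsection{Amplifying a Small Drift}

In both constructions, one coordinate $s$ serves as a clock, and infinitely many stages accumulate at $s=0$. Each stage multiplies a small displacement by a fixed factor. We then add small pushes of alternating sign, arranged so that finer approximations respond to more of them.

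Replacing $\omega(u)$ by $\omega(u)\wedge u^{1/4}$ preserves the hypotheses, so we assume $\omega(u)\le u^{1/4}$. Stages are indexed by $k\ge k_0$, with $k_0$ large, and we write
$$m=m_k=2^{-k},\qquad z=z_k=m_k^{12},\qquad\omega_k=\omega(m_k)\le m^{\frac14}.$$
Given a summable sequence $\tau_k$ with $\tau_k/m_k\to\infty$, set
$$t_k=\sum_{j\ge k}(\tau_j+2j^{-2}),\qquad J_k=[t_{k+1},t_k],\qquad T=t_{k_0}<1.$$
Let $I_k$ be the middle subinterval of $J_k$ of length $\tau_k$. Choose smooth nonnegative functions of $s$ as follows.
\begin{itemize}
\item $\chi_k\le1$ is supported in $I_k$, equals $1$ there except within $m$ of the endpoints, and has $i$th derivative $O(m^{-i})$.
\item $\tilde\chi_k\le1$ is supported in $J_k$, equals $1$ on $I_k$, and has $i$th derivative $O(k^{2i})$.
\item $\beta_k$ is supported in the part of $J_k$ after $I_k$, has integral $z$, and has $i$th derivative $O(k^{2i+2}z)$.
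\end{itemize}
Also fix $G\in C_c^\infty(\R)$ with $G(u)=u$ on $[-1,1]$.

We will use one observation about regularity. Suppose that the $k$th term of a sum is supported in $\{s\in J_k\}$ and has derivatives of orders $0,1,2$ of sizes $O(m\omega_k)$, $O(\omega_k)$, $O(\omega_k/m)$. Then the sum is in $C^{1,\omega}$. Indeed, any two points involve at most two terms, and $\omega_k\min(1,u/m)\le\omega(u)$ by concavity.

Call $\lambda=(\lambda_k)_{k\ge k_0}$ \emph{alternating} if its nonzero terms, in order, are $-1,1,-1,\dots$. Such sequences carry the product topology.

\begin{lem}\label{diag}
Fix a Lipschitz $\sigma$ and a point $x_0$. For each alternating $\lambda$ let $b^\lambda$ be a Lipschitz drift, depending continuously on $\lambda$ in the uniform norm. Suppose that there is a continuous $\Xi:\bar\O\to\R$ such that, whenever $\lambda$ has finite support,
$$\liminf_{N\to\infty}\P\Bigl(\bigl|\Xi(X^N_T)-\textstyle\sum_k\lambda_k\bigr|<\frac14\Bigr)>\frac23.$$
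Then, for some alternating $\lambda$, the laws of $X^N_T$ do not converge.
\end{lem}

\begin{proof}
For fixed $N$ and $W$, the point $X^N_T$ depends continuously on $\lambda$, by (F1), (F2) and the Arzel\`a--Ascoli theorem. So the probability that it lies in a given open set is lower semicontinuous in $\lambda$.

Suppose that the positions $k_1<\dots<k_j$ of the first $j$ nonzero terms are chosen. Let $\lambda^j$ be the corresponding finitely supported sequence, and $\Sigma_j$ its sum. Choose $N_j\ge j$ so that $\P(|\Xi(X^{N_j}_T)-\Sigma_j|<\frac14)>\frac23$ for $\lambda^j$. Then choose $k_{j+1}>k_j$ so large that this inequality persists for every $\lambda$ which agrees with $\lambda^j$ below $k_{j+1}$. The resulting infinite sequence satisfies all these inequalities. Since $\Sigma_j$ alternates between $-1$ and $0$, the laws cannot converge.
\end{proof}

Here is how the hypothesis of the lemma will be checked. Suppose that $\lambda_k=0$ for $k>l$. We will see that $X^N$ is then unchanged on $[0,T]$ when $\sigma$ is replaced by a certain smooth field, so that $X^N$ converges to the solution $X$ for that field. We will find a continuous vector-valued function $\xi$ on $\bar\O$, a matrix $M$ of norm one, and a unit vector $v=Mv$, all independent of $\lambda$, with the following property. The process $\xi_t=\xi(X_t)$ vanishes at $t_{l+1}$ and, with probability at least $\frac34$,
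\begin{equation}\label{stage}
\frac{\xi_{t_k}}{z_k}=M\frac{\xi_{t_{k+1}}}{z_{k+1}}+\lambda_kv+O\bigl(m_k^{1/8}\bigr)\qquad\text{for all }k_0\le k\le l.
\end{equation}
Implied constants will not depend on $k$, $k_0$ or $\lambda$. For large $k_0$, the lemma then applies with $\Xi=v\cdot\xi/z_{k_0}$.

Sums of consecutive $\lambda_k$ lie in $\{-1,0,1\}$. Hence, if \eqref{stage} has held in stages $l,\dots,k+1$, then
\begin{equation}\label{start}
|\xi_{t_{k+1}}|\le2z_{k+1}.
\end{equation}
We write $O_1(a)$ for a process whose supremum norm, over the interval in question, has expectation $O(a)$.

\subsection{A Smooth Boundary}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Near the smooth boundary point $x_0$, use as coordinates the distance $y$ to $\partial\O$ and local coordinates $(s,\xi,\dots)$ of the nearest boundary point, with $x_0$ at the origin. Then $\O$ becomes $\{y>0\}$ and the inward normal becomes $\partial_y$. Take
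$$\tau_k=(36\log2)\sqrt m/\omega_k,$$
which is summable by hypothesis. Let $f$ be smooth, bounded with bounded derivatives, and equal to $1-e^{-u}$ for $u\ge0$. Define
\begin{align*}
\sigma&=\sum_k\Bigl(\sqrt m\,\tilde\chi_k(s)\,\partial_y+m\omega_k\chi_k(s)f(y/m)G(\xi/m)\,\partial_\xi\Bigr),\\
b^\lambda&=\partial_s-\partial_y+\sum_k\lambda_k\beta_k(s)\,\partial_\xi,
\end{align*}
and multiply both by a fixed smooth cutoff which is supported in the chart and equals $1$ near the origin. The drift and the $y$-component of $\sigma$ are smooth, and $\sigma\in C^{1,\omega}$.

Suppose that $\lambda_k=0$ for $k>l$. Deleting the $\xi$-components with $k>l$ makes $\sigma$ smooth. For this smooth field, the $s$-coordinate of $X^N$ is nondecreasing, and its $\xi$-coordinate is $0$ as long as $s\le t_{l+1}$. The deleted terms vanish along this path, so by (F2) the deletion does not change $X^N$.

We first analyze the limit $X$ without the cutoff, so that $s=t$. The coordinate $y$ is reflected at $0$, has drift $-1$, and has a martingale part whose quadratic variation at $t_k$ is at most $m$. Skorohod's formula gives $y=O_1(\sqrt m)$ on $J_k$. The function $y-mf(y/m)$ lies between $0$ and $y$ and has zero derivative at $y=0$. On $I_k$, It\^o's formula gives
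$$d\bigl(y-mf(y/m)\bigr)=O(\sqrt m)\,dW+\bigl(\tfrac32e^{-y/m}-1\bigr)dt.$$
Therefore $\int_{I_k\cap[0,t]}(e^{-y_u/m}-\frac23)\,du=O_1(\sqrt m)$.

On $J_k$, as long as $|\xi|\le m$, we have $\xi_t=e^{\Theta_t}\xi_{t_{k+1}}+\lambda_k\int_0^t\beta_k$, where
\begin{align*}
\Theta_t&=\omega_k\int_0^t\chi_kf(y_u/m)\,dW_u+\frac{\omega_k}{2\sqrt m}\int_0^t\chi_ke^{-y_u/m}\,du\\
&=\frac{\omega_k}{3\sqrt m}\bigl|I_k\cap[0,t]\bigr|+O_1\bigl(m^{\frac14}\bigr).
\end{align*}
At $t=t_k$ the main term is $12\log2=\log(z_k/z_{k+1})$. Outside an event of probability $O(m^{1/8})$, both the error term and $y$ are at most $m^{1/8}$ on $J_k$. Given \eqref{start}, we then have $|\xi|\le4z<m$ on $J_k$, and the relation in \eqref{stage} holds with $M=v=1$.

For large $k_0$, the exceptional events have total probability less than $\frac14$. Off them, the path remains on $[0,T]$ in the region where the cutoff equals $1$. Lemma \ref{diag} now applies.
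\end{proof}

\subsection{A Circular Cone}

Near the vertex of a cone, reflection can turn a displacement rapidly while hardly shortening it. We arrange for this turning to be correlated with the oscillations of the It\^o correction, which then no longer average out.

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Additional coordinates can be kept at rest, so let $d=6$. We use coordinates $(s,x,p,q)$ and start from the origin. The length $\tau_k$ will be an integer multiple of $m^2$ comparable to $m/\omega_k$, and so it is summable. Its exact value is fixed in Step 2.

\smallskip
\emph{Step 1: the coefficients.}
Put
$$\gamma(\varphi)=(\cos\varphi,\sin\varphi,1),\qquad n(\varphi)=2^{-\frac12}(-\cos\varphi,-\sin\varphi,1),\qquad n_0=n(0).$$
Thus $n(\varphi)$ is the inward normal to the cone along the ray through $\gamma(\varphi)$. Let $P(\varphi)$ be the $2\times3$ matrix which solves $P'=-Pn'n^\top$, the rows of $P(0)$ being an orthonormal basis of $n_0^\perp$. The rows of $P(\varphi)$ then form an orthonormal basis of $n(\varphi)^\perp$.

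Choose $w(s)$ which vanishes for $s\le0$, is smooth and positive for $s>0$, and satisfies $w\asymp m^8$ and $|w'|+|w''|=O(m^7)$ on $J_k$. With $\Phi(u)=u^2/(1+u^2)$, define
$$\varphi(s,p)=\sum_k\tilde\chi_k(s)\Phi(p/m^4),\qquad q^*(s,p)=w(s)\gamma(\varphi),\qquad Q=q-q^*.$$
For $s\in J_k$, the first derivatives of $q^*$ are $O(m^4)$ and the second derivatives are $O(1)$. So $q^*\in C^{1,1}$. Note also that $\partial_pq^*=0$ at $p=0$. Set
$$\sigma=\partial_x+\sum_km\omega_k\chi_k(s)\sin(x/m)\,G(n_0\cdot Q/m)\;n_0\cdot\nabla_q,$$
which belongs to $C^{1,\omega}$. Let $a_k$ be the left endpoint of $I_k$. The drift has components $b_s=1$, $b_x=0$, and
\begin{align*}
b_p&=\sum_km^2\Bigl(\tilde\chi_k(s)\bigl(\cos(x/m)-1\bigr)+\mathbf 1_{I_k}(s)\sin\frac{2\pi(s-a_k)}{m^2}\Bigr),\\
b_q&=\partial_sq^*+b_p\,\partial_pq^*-w^{\frac98}n(\varphi)+\sum_k\lambda_k\beta_k(s)P(0)^\top v.
\end{align*}
The unit vector $v\in\R^2$ is chosen in Step 2. All these components are Lipschitz.

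Suppose that $\lambda_k=0$ for $k>l$, and delete the terms of $\sigma$ with $k>l$. The remaining field is smooth. For it, both \eqref{SDE} and \eqref{ODE} have $Q=0$ until time $t_{l+1}$, since reflection exactly cancels the drift $-w^{9/8}n(\varphi)$. The deleted terms vanish when $Q=0$, so again the deletion does not change $X^N$.

We now study the limit $X$. For large $k_0$, with probability at least $\frac78$, we have $|W|<1$ and hence $x=W$ on $[0,T]$. In Step 2 we therefore define $p$ and $\varphi$ using $x=W$, and in Step 3 we stop if $|W|$ reaches $1$.

\smallskip
\emph{Step 2: the mean amplification.}
Divide $I_k$ into cycles of length $m^2$, each parametrized by $u\in[0,1]$. Then $\tilde x=x/m$ is a standard Brownian motion in $u$, and $\tilde p=p/m^4$ is the reflection at $0$ of a path with velocity
$$\cos\tilde x_u-1+\sin2\pi u.$$
The integral of this velocity over any $[u,1]$ is nonpositive. So if $\tilde p$ starts a cycle at $0$, it also ends it at $0$. Since $b_p\le0$ outside the intervals $I_k$, uniqueness for the Skorohod problem shows that $p$ vanishes outside them and at the ends of all cycles. In particular, $\varphi_t=0$ on the support of $\beta_k$, and $|\dot\varphi_t|\le Cm^{-2}$ on $J_k$.

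Let $B(\varphi)=P(\varphi)n_0n_0^\top P(\varphi)^\top$. This matrix is positive semidefinite, vanishes at $\varphi=0$, and is nonzero for $0<\varphi<1$. Over a cycle, $\int B(\Phi(\tilde p))\,d\tilde p=0$, and reflection contributes nothing to this integral. Hence
$$Y:=\int_0^1\cos\tilde x_u\,B\bigl(\Phi(\tilde p_u)\bigr)\,du=\int_0^1(1-\sin2\pi u)\,B\bigl(\Phi(\tilde p_u)\bigr)\,du.$$
Thus $Y$ is positive semidefinite, and it is nonzero when $\tilde x$ stays near $0$. Let $\bar B$ be its expectation when $\tilde x_0$ is uniform modulo $2\pi$. This matrix does not depend on $k$, and its largest eigenvalue $\mu$ is positive. Let $v$ be a corresponding unit eigenvector. Let $\tau_k$ be the multiple of $m^2$ nearest to $(24\log2)m/(\mu\omega_k)$, and put
$$M=2^{-12}\exp\bigl((12\log2)\bar B/\mu\bigr).$$
Then $M$ has norm one and $Mv=v$.

On $J_k$ define
$$H_t=\frac{\omega_k}{2m}\int_0^t\chi_k(u)\cos(x_u/m)B(\varphi_u)\,du,\qquad
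\bar H_t=\frac{\omega_k}{2m}\bigl|I_k\cap[0,t]\bigr|\,\bar B.$$
Both have total variation $O(1)$, and $e^{\bar H_{t_k}}=2^{12}M+O(m)$. Let $Y_j$ be the value of $Y$ in the $j$th cycle. By the exponential convergence of Brownian motion on the circle, the conditional expectation of $Y_j-\bar B$ at the start of cycle $i\le j$ is $O(e^{-(j-i)/2})$. Hence the partial sums of $Y_j-\bar B$ differ by $O(1)$ from a martingale with bounded increments and bounded initial value, namely the conditional expectation of the full sum. There are $\tau_k/m^2$ cycles, so Doob's inequality yields
\begin{equation}\label{lln}
H-\bar H=\frac{\omega_k}m\,O_1\bigl(m\sqrt{\tau_k}+m\bigr)=O_1\bigl(m^{\frac14}\bigr).
\end{equation}
The second term in the parentheses accounts for the cutoff $\chi_k$ and an incomplete cycle.

\smallskip
\emph{Step 3: the normal displacement.}
Put $\xi=P(\varphi)Q$ and $\eta=n(\varphi)\cdot Q$. Then $\eta=n(\varphi)\cdot q\ge0$. We work on $J_k$, on the event that the preceding stages ran to their ends and satisfied the relation in \eqref{stage}. We stop the stage early if $|\xi|=10z$, $\eta=z$, or $|W|=1$. Thus \eqref{start} holds and $\eta_{t_{k+1}}\le z_{k+1}$.

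Let $L^q$ be the $q$-component of $L$, and put $g=\omega_k\chi_k(s)\sin(x/m)$. Since $\partial_pq^*=0$ when $p$ is reflected,
\begin{equation}\label{dQ}
\begin{aligned}
dQ={}&(n_0\cdot Q)\,n_0\bigl(g\,dW+\tfrac12(\partial_xg+g^2)\,dt\bigr)\\
&-w^{\frac98}n(\varphi)\,dt+\lambda_k\beta_kP(0)^\top v\,dt+dL^q.
\end{aligned}
\end{equation}
We have $|q^*|\asymp m^8$ and $Q=O(m^{12})$. So, when $q$ is on the boundary of the cone, its normal is $\nu=n(\varphi)+O(m^4)$. Convexity gives $\nu\cdot Q\le0$, and therefore $\eta\le Cm^4z$ at such times. Moreover, $z/m^2=m^{10}$ is much smaller than $w^{9/8}\asymp m^9$. Hence \eqref{dQ} gives
$$d\eta=O(\omega_kz)\,dW-\varepsilon_t\,dt+\bigl(1+O(m^4)\bigr)d|L^q|,\qquad\varepsilon_t\asymp m^9.$$
Taking expectations, we see that the increase of $|L^q|$ during the stage is $O_1(m^9)$. It\^o's formula for $\eta^2$ then shows that
$$\eta_t^2+2\int_{t_{k+1}}^t\varepsilon_u\eta_u\,du
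=\eta_{t_{k+1}}^2+O_1\bigl(\omega_kz^2+m^{13}z\bigr)=\eta_{t_{k+1}}^2+O_1\bigl(m^{\frac14}z^2\bigr).$$
Thus $\eta$ reaches $z$ with probability $O(m^{1/4})$, and
$$\int_{t_{k+1}}^t\eta_u\,du=O_1(z^2/m^9)=O_1(m^3z).$$

\smallskip
\emph{Step 4: the tangential displacement.}
We have $P'Q=-\eta Pn'$, $Pn=0$, and $n_0\cdot Q=(Pn_0)\cdot\xi+O(\eta)$. Therefore \eqref{dQ} gives
\begin{gather*}
d\xi=dH\,\xi+\lambda_k\beta_kv\,dt+dR,\\
dR=O(\omega_kz)\,dW+O\bigl(m^{-2}\eta+\omega_k^2z\bigr)dt+O(m^4)\,d|L^q|.
\end{gather*}
By Step 3, the integral against $dR$ of any bounded adapted continuous process is $O_1(m^{1/4}z)$. The other terms of $d\xi$ have total variation $O(z)$. Integrating by parts and using \eqref{lln}, we get
$$\int d(H-\bar H)\,\xi=(H-\bar H)\xi-\int(H-\bar H)\,d\xi=O_1\bigl(m^{\frac14}z\bigr).$$
Since $\beta_k$ is supported after $I_k$, Gronwall's inequality now yields
$$\xi_t=e^{\bar H_t}\xi_{t_{k+1}}+\lambda_kv\int_0^t\beta_k+O_1\bigl(m^{\frac14}z\bigr).$$
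By \eqref{start}, the first two terms together have norm less than $4z$. So, outside an event of probability $O(m^{1/8})$, and unless $|W|$ reaches $1$, the stage runs to its end and satisfies the relation in \eqref{stage}. For large $k_0$ these probabilities sum to less than $\frac18$, and Lemma \ref{diag} completes the proof.
\end{proof}

\begin{rk}
For piecewise smooth domains we have determined the H\"older threshold, including its endpoint, but not the exact modulus. If $\omega(u)\sim\sqrt u\,(\log\frac1u)^\kappa$ near $0$, convergence holds for $\kappa\le0$ and can fail for $\kappa>1$. The range $0<\kappa\le1$ is not decided here. Nor do our examples show whether the hypotheses of Theorem \ref{main} can be weakened in part (a) when $d\le5$, or in part (b) when $d\le2$.
\end{rk}

\end{document}
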